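\documentclass[prb,onecolumn]{revtex4-1}
\usepackage{amsmath}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\str}{\mathop{\mathrm{str}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}

\begin{document}

\title{Super-rough amplitude of the random-phase sine-Gordon model: All-order results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the glass phase of the two-dimensional random-phase sine-Gordon model, where the variance of the displacement grows with distance as $\mathcal{A}\ln^2(r/a)$. The universal amplitude $\mathcal{A}$ has so far been computed through third order in $\tau=1-T/T_c$. We obtain it to all orders and find that the series terminates, $\mathcal{A}=2\tau^2-2\tau^3+\tau^4/2=\frac12[1-(T/T_c)^2]^2$. The derivation uses a regularization with $U(n)$ replica symmetry, in which the limit $n\to0$ removes every graph with more than one loop of an auxiliary field. The same method gives, to all orders in $\tau$, the decay of $\overline{\langle\rme^{iq[\theta(r)-\theta(0)]}\rangle}$ for $|q|\le1$ and all higher cumulants of the displacement, previously known only at leading order. The jump of the amplitude found earlier at $q=1$ resums into a logarithmic prefactor. We also identify the factor that separates our amplitude from the one inferred from $gl(N|N)$ current algebra.
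\end{abstract}

\maketitle

\section{Introduction}

A periodic elastic medium in two dimensions, pinned by weak quenched disorder and free of topological defects, has a glass transition at a finite temperature $T_c$. Examples are planar arrays of flux lines \cite{Hwa94}, surfaces of crystals with a disordered bulk \cite{Toner90}, and dimer coverings with random weights \cite{Zeng99}. Their common description is the random-phase sine-Gordon (RPSG) model, first analyzed by Cardy and Ostlund \cite{Cardy82}. Above $T_c$ the variance of the displacement field $\theta$ is logarithmic in the distance. Below $T_c$ the renormalization group (RG) has a line of non-Gaussian fixed points, and the variance grows as $\mathcal{A}\ln^2(r/a)$, where $a$ is a microscopic length \cite{Toner90}. The amplitude $\mathcal{A}$ depends only on $\tau=1-T/T_c$. It is the main quantitative characteristic of this super-rough phase.

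The one-loop result is $\mathcal{A}=2\tau^2$ \cite{Carpentier97}. Ristivojevic, Le Doussal, and Wiese \cite{RLW12} carried the RG to two loops and obtained
\begin{align}\label{twoloop}
\mathcal{A}=2\tau^2-2\tau^3+\mathcal{O}(\tau^4).
\end{align}
Perret \emph{et al.} \cite{Perret12} confirmed this numerically up to $\tau\approx0.5$. They also plotted $2\tau^2(1-\tau/2)^2$ as one possible guess for a resummation of (\ref{twoloop}), without a derivation. The distribution of the displacement is not Gaussian. Its characteristic function was computed at order $\tau^2$ in Ref.~\cite{LRW13}, where the exponent of its power-law part was found to have a pole at wave number $q=1$, and the squared-logarithm amplitude a jump. To our knowledge none of these quantities has been derived at higher order.

A different approach starts from disordered Dirac fermions. Guruswamy, LeClair, and Ludwig \cite{GLL00} used $gl(N|N)$ current algebra to propose exact beta functions for a fermion model whose bosonized form lies on the RPSG fixed line. Their result translates into $\mathcal{A}=2\tau^2(1-\tau)^2$ \cite{LS07}. This contradicts (\ref{twoloop}) at order $\tau^3$, and Ref.~\cite{RLW12} left the origin of the disagreement open.

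In this paper we sum the expansion in $\tau$ to all orders. Our main result is
\begin{align}\label{main}
\mathcal{A}=2\tau^2-2\tau^3+\frac{\tau^4}{2}=\frac12\left[1-\left(\frac{T}{T_c}\right)^2\right]^2 .
\end{align}
The three-loop coefficient is thus $1/2$, all later ones vanish, and the guess of Ref.~\cite{Perret12} is the full series. We further obtain the characteristic function, Eqs.~(\ref{Cresult}), (\ref{eta}), and (\ref{Cone}), and all higher cumulants, Eq.~(\ref{cumulants}). The derivation is at the level of renormalized perturbation theory. It relies on bosonization, on the known two-dimensional fermion determinant, and on the universality of the fixed line. It does not control effects that are invisible at every order in $\tau$.

The method combines several existing ideas. The use of a fermion model with enlarged symmetry to describe the fixed line comes from Refs.~\cite{GLL00,LS07}. We integrate out the fermions with the formula of Polyakov and Wiegmann \cite{PW}. The one-loop term of the resulting theory is known to give the beta function of the non-Abelian Thirring model at leading order in the inverse level \cite{Kutasov89,Itsios14,Appadu15}. Our model has level one, so that expansion has no small parameter. It nevertheless stops, by an algebraic mechanism familiar from sublattice localization \cite{Gade91}, the Nappi-Witten model \cite{Nappi93}, and supergroup sigma models \cite{BZV99}. What is new here is the application of this mechanism to the full generating functional of the displacement, with $T/T_c$ and the observables computed from one and the same gauge-invariant regularization.

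The paper is organized as follows. Section \ref{sec:model} defines the model and states what is universal. Section \ref{sec:fermions} introduces the symmetric regularization. In section \ref{sec:functional} we reduce the generating functional to one determinant. We evaluate it for the two-point function in section \ref{sec:twopoint} and for the exponential correlation function in section \ref{sec:exponential}. Section \ref{sec:comparison} compares with earlier results, and section \ref{sec:conclusions} concludes. Three appendices contain the technical steps.

\section{Model, correlation functions, and universality}\label{sec:model}

\subsection{Model}

We use the conventions of Ref.~\cite{RLW12}. The Hamiltonian of the real field $\theta(x)$ is
\begin{align}\label{H}
H=\int\dif^2x\left[\frac{\kappa}{2}(\nabla\theta)^2-h\cdot\nabla\theta-\frac1a\left(\xi\rme^{i\theta}+\xi^*\rme^{-i\theta}\right)\right].
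\end{align}
The quenched fields are Gaussian white noises, with $\overline{h_\mu(x)h_\nu(y)}=T^2\frac{\sigma}{2\pi}\delta_{\mu\nu}\delta(x-y)$ and $\overline{\xi(x)\xi^*(y)}=T^2\frac{g}{2\pi}\delta(x-y)$. The transition is at $T_c=4\pi\kappa$, and we write
\begin{align}
K=T/T_c=1-\tau .
\end{align}
Averaging $n$ replicas over the disorder gives
\begin{align}\label{Hrep}
\frac{H^{rep}}{T}=\int\dif^2x\Bigg[\frac{1}{8\pi K}\sum_\alpha(\nabla\theta_\alpha)^2-\frac{\sigma}{4\pi}\Big(\sum_\alpha\nabla\theta_\alpha\Big)^2-\frac{g}{2\pi a^2}\sum_{\alpha\neq\beta}\cos(\theta_\alpha-\theta_\beta)\Bigg],
\end{align}
where $n\to0$ is taken at the end. Averages with this weight are denoted by $\langle\langle\cdots\rangle\rangle$.

\subsection{Correlation functions}

In Fourier space the replica two-point function is $\mathcal{G}_{\alpha\beta}(k)=\delta_{\alpha\beta}\mathcal{G}(k)+\mathcal{G}_0(k)$. Here $\mathcal{G}$ describes thermal fluctuations, and $\mathcal{G}_0$ the sample-to-sample fluctuations of $\langle\theta\rangle$. The statistical tilt symmetry \cite{Schulz88,Hwa94} implies
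\begin{align}\label{Kdef}
\mathcal{G}(k)\simeq\frac{4\pi K}{k^2},\qquad k\to0 .
\end{align}
As in Ref.~\cite{RLW12}, this equation defines $K$, and hence $\tau$, in any regularization. The amplitude $\mathcal{A}$ is defined by
\begin{align}\label{Adef}
\mathcal{G}_0(k)\simeq\frac{2\pi\mathcal{A}}{k^2}\left[\ln\frac{1}{ka}+\text{const}\right].
\end{align}
With $\int_k=\int\dif^2k/(2\pi)^2$, it follows that
\begin{align}\label{variance}
\mathcal{B}(r)=\overline{\langle[\theta(r)-\theta(0)]^2\rangle}=2\int_k(1-\cos k\cdot r)\left[\mathcal{G}(k)+\mathcal{G}_0(k)\right]=\mathcal{A}\ln^2\frac ra+2c\ln\frac ra+\mathcal{O}(1),
\end{align}
where $c$ is not universal. We also consider
\begin{align}\label{Cdef}
C(q,r)=\overline{\langle\rme^{iq[\theta(r)-\theta(0)]}\rangle}=\lim_{n\to0}\langle\langle\rme^{iq[\theta_1(r)-\theta_1(0)]}\rangle\rangle .
\end{align}
Both quantities follow from the generating functional
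\begin{align}\label{Fdef}
\rme^{-F[\varphi]}=\Big\langle\Big\langle\exp\Big(i\sum_\alpha\int\dif^2x\,\rho_\alpha\theta_\alpha\Big)\Big\rangle\Big\rangle,\qquad\rho_\alpha=-\frac{\nabla^2\varphi_\alpha}{2\pi},
\end{align}
whose quadratic part is
\begin{align}\label{Fquad}
F^{(2)}=\frac{1}{8\pi^2}\sum_{\alpha\beta}\int_kk^4\,\varphi_\alpha(k)\,\mathcal{G}_{\alpha\beta}(k)\,\varphi_\beta(-k).
\end{align}

\subsection{Universality}\label{sec:universality}

At $K=1$ and $g=\sigma=0$ the replicas are free bosons, and $\exp(i\sum_\alpha\nu_\alpha\theta_\alpha)$ has scaling dimension $\sum_\alpha\nu_\alpha^2$. Consider a weak short-range perturbation of this theory that creates no vortices. Let it be invariant under translations, rotations, replica permutations, $\theta_\alpha\to-\theta_\alpha$, and a common constant shift of all $\theta_\alpha$. Up to constants and total derivatives these symmetries allow no relevant operator, and the only marginal ones are the three in (\ref{Hrep}). Every such perturbation is therefore a regularization of the RPSG model.

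At $n=0$ the RG equations in the logarithmic scale $\ell$ are \cite{Cardy82,RLW12}
\begin{align}\label{RG}
\frac{\dif\tau}{\dif\ell}=0,\qquad\frac{\dif g}{\dif\ell}=\beta_g=2\tau g-2g^2+\ldots,\qquad\frac{\dif\sigma}{\dif\ell}=\beta_\sigma=\frac{g^2}{2}+\ldots
\end{align}
The beta functions are power series in $g$ and $\tau$, and do not depend on $\sigma$. For small $\tau>0$ there is a unique attractive fixed point $g^*=\tau+\mathcal{O}(\tau^2)$, and
\begin{align}\label{Abeta}
\mathcal{A}=4K^2\beta_\sigma(g^*).
\end{align}
A change of regularization at fixed $\tau$ acts as $g\to g'(g,\tau)$ and $\sigma\to\sigma+f(g,\tau)$. This leaves $\beta_\sigma(g^*)$ unchanged.

The same reasoning applies to (\ref{Cdef}). The operator $\rme^{iq\theta_1}$ can mix with its derivatives and with operators containing $\rme^{iq\theta_1+i\sum_\alpha\nu_\alpha\theta_\alpha}$, where the $\nu_\alpha$ are integers of zero sum. For $\nu\neq0$ the dimension of the latter at $T_c$ exceeds $q^2$ by
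\begin{align}\label{gap}
2q\nu_1+\sum_\alpha\nu_\alpha^2\ge2(1-|q|),\qquad|q|\le1.
\end{align}
For $|q|<1$ the operator $\rme^{iq\theta_1}$ is thus the unique leading one in its sector, and it renormalizes multiplicatively. Its dimension at the fixed point is independent of the regularization, except for the term proportional to $q^2$, which is changed by a shift of $\sigma$.

We may therefore compute $\mathcal{A}$ and the non-quadratic part of $\ln C$ in any convenient regularization with $g>0$, provided that $K$ is read off from (\ref{Kdef}). A bare $\sigma$ only adds an independent Gaussian field to $\theta$ and changes $c$, so we omit it.

\section{Regularization with $U(n)$ symmetry}\label{sec:fermions}

For any vector we write $v_\pm=v_1\pm iv_2$, and likewise $\partial_\pm=\partial_1\pm i\partial_2$. Let $\psi_{\pm\alpha}$ be $n$ Dirac fermions and $A_\mu$ a Hermitian $n\times n$ matrix field. We consider the action
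\begin{align}\label{Sf}
\mathcal{S}=\int\dif^2x\left[\psi_+^\dagger(\partial_++iB_+)\psi_++\psi_-^\dagger(\partial_-+iB_-)\psi_-+\frac{1}{2\pi u}\tr A_\mu RA_\mu\right],\qquad B_\mu=A_\mu+V_\mu,
\end{align}
with $u>0$. The field $V_\mu$ is an external diagonal source,
\begin{align}
V_\mu=\epsilon_{\mu\nu}\partial_\nu\varphi,\qquad\varphi=\diag(\varphi_1,\ldots,\varphi_n).
\end{align}
The ultraviolet cutoff is $R=\exp(-a^2\nabla_V^2)$, with $\nabla_V=\nabla+i[V,\cdot\,]$. The integral over $A$ is the normalized Gaussian average $\langle\cdots\rangle_A$ with covariance $\pi uR^{-1}$, and the fermion determinant is defined in the gauge-invariant way. At $V=0$ the model has a global $U(n)$ symmetry. At $V\neq0$ it is invariant under diagonal gauge transformations, under which $V$ transforms as a connection and $A$ by conjugation.

We now show that (\ref{Sf}) is a regularization of (\ref{Hrep}). For $R=1$ the integral over $A$ gives the Thirring interaction
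\begin{align}\label{Thirring}
2\pi u\sum_{\alpha\beta}\psi^\dagger_{+\alpha}\psi_{+\beta}\,\psi^\dagger_{-\beta}\psi_{-\alpha}.
\end{align}
Bosonization \cite{Giamarchi} maps the free fermions to the bosons $\theta_\alpha$ at $K=1$, with
\begin{align}
\psi^\dagger_{+\alpha}\psi_{-\alpha}=\frac{\rme^{i\theta_\alpha}}{2\pi a},\qquad\psi^\dagger_{-\alpha}\psi_{+\alpha}=\frac{\rme^{-i\theta_\alpha}}{2\pi a},\qquad j_\mu^\alpha=\pm\frac{\epsilon_{\mu\nu}\partial_\nu\theta_\alpha}{2\pi}.
\end{align}
Here $j^\alpha_\mu$ is the current of flavor $\alpha$, and its sign is a convention that plays no role below. The terms with $\alpha\neq\beta$ in (\ref{Thirring}) can be reordered as $-2\pi u(\psi^\dagger_{+\alpha}\psi_{-\alpha})(\psi^\dagger_{-\beta}\psi_{+\beta})$. They give the cosine of (\ref{Hrep}) with $g=u$. The terms with $\alpha=\beta$ give $\frac{\pi u}{2}(j^\alpha_\mu)^2=\frac{u}{8\pi}(\nabla\theta_\alpha)^2$, which increases the stiffness.

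The cutoff $R$ spreads the interaction over a distance $a$. It preserves all the symmetries listed in section \ref{sec:universality}. In particular, vortices are absent because each fermion number is conserved. Hence (\ref{Sf}) is a regularization of the RPSG model with
\begin{align}\label{bare}
g=u+\mathcal{O}(u^2),\qquad\tau=u+\mathcal{O}(u^2).
\end{align}

The source couples as $i\sum_\alpha\int\dif^2x\,V^\alpha_\mu j^\alpha_\mu$, which after an integration by parts is the coupling in (\ref{Fdef}). Its coefficient cannot be renormalized, since gauge invariance fixes the charge of a fermion, i.e., of a $2\pi$ vortex. Any other gauge-invariant coupling contains $\nabla\times V$, of dimension two, times an operator of positive dimension, and is irrelevant. At distances large compared with $a$ we therefore have
\begin{align}\label{FW}
\rme^{-F[\varphi]}=\frac{\langle\rme^{-W[V+A]}\rangle_A}{\langle\rme^{-W[A]}\rangle_A},\qquad W[B]=-\ln\frac{\det[(\partial_++iB_+)(\partial_-+iB_-)]}{\det(\partial_+\partial_-)}.
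\end{align}

\section{Generating functional}\label{sec:functional}

\subsection{Fermion determinant}

The functional $W$ is known exactly \cite{PW}. We use it in the following differential form:
\begin{align}\label{dW}
\delta W=\frac{1}{4\pi}\int\dif^2x\,\tr\left[(B_--J_-)\,\delta B_++(B_+-J_+)\,\delta B_-\right],
\end{align}
where $J_\mp$ are the solutions, vanishing at infinity, of the anomaly equations
\begin{align}\label{anomaly}
\partial_\pm J_\mp+i[B_\pm,J_\mp]=\partial_\mp B_\pm .
\end{align}
The local term $\tr B_+B_-$ in $W$ is fixed by gauge invariance. Indeed, for $\delta B_\pm=\partial_\pm\varepsilon+i[B_\pm,\varepsilon]$, Eq.~(\ref{anomaly}) reduces (\ref{dW}) to a multiple of $\tr\varepsilon\,([B_+,B_-]+[B_-,B_+])=0$.

We introduce the operator
\begin{align}
S=\partial_+^{-1}\partial_- ,
\end{align}
which is unitary since it multiplies a plane wave by the phase $p_-/p_+$. Equation (\ref{anomaly}) then reads $J_-=SB_+-i\partial_+^{-1}[B_+,J_-]$, and similarly for $J_+$. Two properties follow. First, for diagonal $B_\mu=\epsilon_{\mu\nu}\partial_\nu\chi+\partial_\mu\chi_L$ the commutators vanish, and
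\begin{align}\label{Wdiag}
W=\frac{1}{2\pi}\sum_\alpha\int\dif^2x\,(\nabla\chi_\alpha)^2 .
\end{align}
This agrees with (\ref{Kdef}) and (\ref{Fquad}) at $K=1$. Second, iterating (\ref{anomaly}) shows that every term of $W$ has the matrix structure $\tr B[B,[B,\ldots]]$ of nested commutators. The same is true of the expansion of $R^{-1}$ in powers of $V$.

\subsection{Absence of higher loops}

We expand (\ref{FW}) in connected graphs with internal $A$ lines and external $V$ legs, and write
\begin{align}
F=F_0+F_1+F_2+\ldots,
\end{align}
where $F_j$ collects the graphs with $j$ loops of the field $A$. This ordering differs from the usual loop expansion of the RPSG model, since each $F_j$ contains infinitely many powers of $u$. At a given order in $u$ and $V$ there are finitely many graphs. The cutoff $R$ makes $A$ smooth, and at intermediate steps we may switch $A$ off outside a large disk. Each graph is then a finite spatial integral, independent of $n$, times a replica factor that is a polynomial in $n$.

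Because only commutators occur, the replica factor is that of a connected graph with the same number of loops and with cubic vertices $\tr X[X',X'']$. In appendix \ref{app:color} we show that at $n=0$ this factor vanishes for every graph with two or more loops, in each of the following cases:
\begin{itemize}
\item[(i)] the source acts on one replica only, and the number of external legs is arbitrary;
\item[(ii)] the source is arbitrary, and there are two external legs.
\end{itemize}
Case (i) covers $C(q,r)$ and case (ii) covers $\mathcal{G}_{\alpha\beta}$. For these observables,
\begin{align}\label{exact}
F=F_0+F_1\qquad\text{at }n=0,
\end{align}
to all orders in $u$.

\subsection{Tree and one-loop terms}

The sum of the trees is the value of $W[V+A]+\frac{1}{2\pi u}\int\dif^2x\,\tr A_\mu RA_\mu$ at its saddle point. The saddle is diagonal, so (\ref{Wdiag}) applies. It is given by $B_\mu=\epsilon_{\mu\nu}\partial_\nu\chi$ with
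\begin{align}\label{saddle}
\chi_\alpha(k)=\frac{\varphi_\alpha(k)}{1+u\,\rme^{-a^2k^2}},\qquad F_0=\frac{1}{2\pi}\sum_\alpha\int_k\frac{k^2|\varphi_\alpha(k)|^2}{1+u\,\rme^{-a^2k^2}} .
\end{align}
We will see that $F_1$ does not contribute to $\mathcal{G}$ at $n=0$. Comparison with (\ref{Kdef}) and (\ref{Fquad}) then gives the exact relation
\begin{align}\label{Ku}
K=\frac{1}{1+u},
\end{align}
and $\chi=K\varphi$ at distances large compared with $a$.

The one-loop graphs sum to the determinant of the fluctuations around the saddle. It is computed in appendix \ref{app:hessian}, with the result
\begin{align}\label{F1}
F_1=\sum_{\alpha<\beta}\Tr\ln\frac{1-\lambda^2Y_{\alpha\beta}^\dagger Y_{\alpha\beta}}{1-\lambda^2},\qquad Y_{\alpha\beta}=\rme^{-(\chi_\alpha-\chi_\beta)}\,S\,\rme^{\chi_\alpha-\chi_\beta},
\end{align}
where
\begin{align}\label{lambda}
\lambda=\frac{u}{2+u}=\frac{1-K}{1+K}.
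\end{align}
In (\ref{F1}) the cutoff is left implicit. It suppresses loop momenta $p\gtrsim1/a$.

The dependence on the cutoff follows from power counting. For one pair of replicas, write $\chi$ for $\chi_\alpha-\chi_\beta$. Then $Y=S-[\chi,S]+\frac12[\chi,[\chi,S]]-\ldots$, and each commutator brings one gradient of $\chi$ and one power of $1/p$. The term of order $\chi^j$ in (\ref{F1}) thus behaves at large $p$ as $\int\dif^2p\,p^{-j}$. The term with $j=1$ is a total derivative. The term with $j=2$ diverges logarithmically, and the form of the cutoff fixes only a finite multiple of $\int\dif^2x\,(\nabla\varphi)^2$. All terms with $j\ge3$ converge. They depend on the cutoff only through corrections such as $a^{j-2}\int\dif^2x\,|\nabla\varphi|^j$.

\section{Two-point function}\label{sec:twopoint}

We need the coefficient of the logarithm in the quadratic part of (\ref{F1}). It comes from loop momenta $k\ll p\ll1/a$, for which $v=\nabla\chi$ can be treated as constant. In this range $Y=(\partial_++v_+)^{-1}(\partial_-+v_-)$ is diagonal in momentum, and
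\begin{align}\label{YY}
Y^\dagger Y=\frac{p^2+v^2-2p\times v}{p^2+v^2+2p\times v}\equiv\rme^{y},\qquad y=-\frac{4\,p\times v}{p^2}+\mathcal{O}(v^3/p^3),
\end{align}
with $p\times v=p_1v_2-p_2v_1$. We expand
\begin{align}
\ln\frac{1-\lambda^2\rme^y}{1-\lambda^2}=-\frac{\lambda^2}{1-\lambda^2}\,y-\frac{\lambda^2}{2(1-\lambda^2)^2}\,y^2+\ldots
\end{align}
The angular average of $y$ vanishes, and that of $y^2$ is $8v^2/p^2$. The remaining integral is $\int_pp^{-2}=\frac{1}{2\pi}\ln(1/ka)$. Each pair of replicas therefore contributes
\begin{align}
-\frac2\pi\,\frac{\lambda^2}{(1-\lambda^2)^2}\int_kk^2|\chi(k)|^2\left[\ln\frac{1}{ka}+\text{const}\right].
\end{align}
We now insert $\chi=K(\varphi_\alpha-\varphi_\beta)$ and use
\begin{align}
\frac{\lambda K}{1-\lambda^2}=\frac{\lambda}{(1+\lambda)^2}=\frac{1-K^2}{4},\qquad\sum_{\alpha<\beta}|\varphi_\alpha-\varphi_\beta|^2=n\sum_\alpha|\varphi_\alpha|^2-\Big|\sum_\alpha\varphi_\alpha\Big|^2 .
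\end{align}
This gives
\begin{align}\label{F1quad}
F_1^{(2)}=\frac{(1-K^2)^2}{8\pi}\int_kk^2\left[\Big|\sum_\alpha\varphi_\alpha\Big|^2-n\sum_\alpha|\varphi_\alpha|^2\right]\left[\ln\frac{1}{ka}+\text{const}\right].
\end{align}
The term diagonal in the replicas vanishes at $n=0$, which establishes (\ref{Ku}). From the other term and (\ref{Fquad}) we obtain
\begin{align}\label{G0result}
\mathcal{G}_0(k)\simeq\frac{\pi(1-K^2)^2}{k^2}\left[\ln\frac{1}{ka}+\text{const}\right].
\end{align}
By (\ref{exact}) there are no further contributions. Comparing with (\ref{Adef}) we find
\begin{align}\label{Aresult}
\mathcal{A}=\frac12(1-K^2)^2=2\tau^2\left(1-\frac\tau2\right)^2,
\end{align}
which is Eq.~(\ref{main}).

Only the first power of the logarithm appears in (\ref{G0result}). If the coupling $g$ of the model (\ref{Sf}) differed from $g^*$ at some order in $u$, its flow would generate higher powers through (\ref{RG}). The symmetric model thus lies on the fixed line to all orders, as proposed in Refs.~\cite{GLL00,LS07}.

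\section{Exponential correlation function}\label{sec:exponential}

\subsection{Reduction to one dimension}

To compute (\ref{Cdef}) we put the source on replica $1$. With the complex coordinate $z=x_1+ix_2$, define
\begin{align}
t+i\vartheta=\ln\frac{z}{z-r},\qquad L=\ln\frac ra .
\end{align}
We choose $\varphi_1=qt$ for $|t|<L$, continued by constants for $|t|>L$. The corresponding $\rho_1$ consists of charges $+q$ and $-q$, spread over circles of radius $\simeq a$ around $r$ and $0$. For $|q|<1$ this smearing only multiplies $C$ by a constant at large $r$, by (\ref{gap}). The same holds for the cutoff corrections to the terms with $j\ge3$, which are concentrated near the two circles.

There are $n-1\to-1$ pairs $(1,\beta)$ in (\ref{F1}), and the other pairs do not contribute. The part of $\ln C=-F$ that is quadratic in $q$ equals $-q^2\mathcal{B}(r)/2$ by definition. Hence
\begin{align}\label{lnC}
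\ln C(q,r)=-\frac{q^2}{2}\mathcal{B}(r)+\left[\Tr\ln\frac{1-\lambda^2Y^\dagger Y}{1-\lambda^2}\right]_{\ge3}+\mathcal{O}(1),
\end{align}
where $\chi=K\varphi_1$, and the subscript means that the Taylor terms of order $q$ and $q^2$ are removed.

The trace in (\ref{lnC}) is ultraviolet finite, and it is conformally invariant. To see the latter, note that $S$ maps $\partial_+f$ to $\partial_-f$ for any function $f$, and that the $L^2$ norm of a one-form is conformally invariant. We may thus evaluate the trace on the cylinder $(t,\vartheta)$, where it splits into sectors $\rme^{im\vartheta}$. The sector $m=0$ does not contribute. For $m\neq0$ and $|q|\le1$ we show in appendix \ref{app:cylinder} that the determinant is
\begin{align}\label{dm}
d_m=\rme^{-2L|m-Kq|}\left[\cosh(2L\Omega_m)+\bar\Omega_m\frac{\sinh(2L\Omega_m)}{\Omega_m}\right],
\end{align}
with
\begin{align}\label{Omega}
\Omega_m=\sqrt{(m-q)(m-K^2q)},\qquad\bar\Omega_m=\frac{|m-q|+|m-K^2q|}{2}.
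\end{align}

\subsection{Result for $|q|<1$}

For $|q|<1$ all $\Omega_m$ are positive, and
\begin{align}\label{lndm}
\ln d_m=2L\left(\Omega_m-|m-Kq|\right)+\ln\left[1+\frac{\bar\Omega_m-\Omega_m}{2\Omega_m}\left(1-\rme^{-4L\Omega_m}\right)\right].
\end{align}
Since $(\bar\Omega_m-\Omega_m)/\Omega_m=\mathcal{O}(m^{-2})$, the sum over $m$ of the last term stays bounded as $L\to\infty$, and so does its part of order $q^2$. In the first term we combine $m$ and $-m$. For $m\ge1$ we have $|m-Kq|+|m+Kq|=2m$ and
\begin{align}\label{tail}
\Omega_m+\Omega_{-m}-2m=-\frac{(1-K^2)^2q^2}{4m}+\mathcal{O}(q^4/m^3).
\end{align}
The term of order $q^2$ is the one to be removed in (\ref{lnC}). Using (\ref{variance}) we arrive at
\begin{align}\label{Cresult}
C(q,r)\propto\left(\frac ar\right)^{cq^2+\tilde\eta(q)}\exp\left(-\frac{\mathcal{A}q^2}{2}\ln^2\frac ra\right),
\end{align}
with $\mathcal{A}$ given by (\ref{Aresult}) and the universal exponent
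\begin{align}\label{eta}
\tilde\eta(q)=2\sum_{m=1}^\infty\left[2m-\sqrt{(m-q)(m-K^2q)}-\sqrt{(m+q)(m+K^2q)}-\frac{(1-K^2)^2q^2}{4m}\right].
\end{align}

The removed term provides a check. At distance $x$ from either charge, the cutoff restricts the sum of (\ref{tail}) to $m\lesssim x/a$. The two charges then contribute $-\frac12(1-K^2)^2q^2\int_a^r\frac{\dif x}{x}\ln\frac xa=-\frac14(1-K^2)^2q^2L^2$ to $\ln C$, in agreement with (\ref{Aresult}).

The higher cumulants of the displacement, with respect to the combined thermal and disorder average, follow by expanding (\ref{eta}) in $q$. Define the polynomials $c_j(K)$ by $\sqrt{(1-x)(1-K^2x)}=\sum_jc_j(K)x^j$. Then $\tilde\eta=-4\sum_{p\ge2}c_{2p}\,\zeta(2p-1)q^{2p}$, where $\zeta$ is the Riemann zeta function, and for $p\ge2$
\begin{align}\label{cumulants}
\overline{\langle[\theta(r)-\theta(0)]^{2p}\rangle}^{\,c}\simeq4(-1)^p(2p)!\,c_{2p}(K)\,\zeta(2p-1)\ln\frac ra .
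\end{align}
For example, $c_4=-(1-K^2)^2(5+6K^2+5K^4)/128$, so that
\begin{align}\label{fourth}
\overline{\langle[\theta(r)-\theta(0)]^{4}\rangle}^{\,c}\simeq-\frac34\,\zeta(3)\,(1-K^2)^2\,(5+6K^2+5K^4)\ln\frac ra .
\end{align}

\subsection{Result for $q=1$}\label{sec:qone}

The exponent (\ref{eta}) stays finite as $q\to1$, where it has a square-root branch point coming from $\Omega_1$. At $q=1$ we have $\Omega_1=0$ and $\bar\Omega_1=(1-K^2)/2$, and (\ref{dm}) gives
\begin{align}\label{done}
d_1=\rme^{-2\tau L}\left[1+(1-K^2)L\right].
\end{align}
The other sectors are still described by (\ref{lndm}). Hence
\begin{align}\label{Cone}
C(1,r)\propto\left[b+(1-K^2)\ln\frac ra\right]\left(\frac ar\right)^{c+\tilde\eta(1)}\exp\left(-\frac{\mathcal{A}}{2}\ln^2\frac ra\right),
\end{align}
with $b=1$ in (\ref{done}). In general $b=1+\mathcal{O}(\tau)$ is not universal. The reason is that the gap (\ref{gap}) closes at $q=1$, so the details of the cutoff can mix $\rme^{i\theta_1}$ with $\sum_\beta\rme^{i\theta_\beta}$. This mixing changes the normalization of the replica-symmetric component of the operator by a relative amount $\mathcal{O}(n)$. That component has weight $1/n$ in $C$, so only $b$ is affected.

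\section{Comparison with earlier results}\label{sec:comparison}

\subsection{Expansion near $T_c$}

Equation (\ref{Aresult}) reproduces the two-loop amplitude (\ref{twoloop}). The coefficient of $\tau^3$ was obtained in Ref.~\cite{RLW12} in several bosonic schemes, and it was not used in our derivation.

For the exponent, we insert
\begin{align}
\sqrt{(m\mp q)(m\mp K^2q)}=m\mp q\pm\frac{(1-K^2)q}{2}-\frac{(1-K^2)^2q^2}{8(m\mp q)}+\mathcal{O}(\tau^3)
\end{align}
into (\ref{eta}). At leading order this gives
\begin{align}
\tilde\eta(q)\simeq\tau^2q^2\sum_{m=1}^\infty\left[\frac{1}{m-q}+\frac{1}{m+q}-\frac2m\right]=-\tau^2q^2\left[2\gamma_E+\Psi(q)+\Psi(-q)\right],
\end{align}
where $\Psi$ is the digamma function and $\gamma_E$ is Euler's constant. This is the result of Ref.~\cite{LRW13}. Likewise $c_j\simeq-\tau^2/2$ for $j\ge2$, and (\ref{cumulants}) reduces to the cumulants $2(-1)^{p+1}(2p)!\,\zeta(2p-1)\tau^2\ln(r/a)$ found there. The pole at $q=1$ is now seen to come from expanding the square root $\Omega_1$ in $\tau$.

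At $q=1$, Ref.~\cite{LRW13} found that the amplitude of $-\frac12\ln^2(r/a)$ in $\ln C$ jumps from $2\tau^2$ to $6\tau^2$. We recover this from (\ref{Cone}) by expanding at fixed $L$:
\begin{align}
\ln\left[1+(1-K^2)L\right]=(2\tau-\tau^2)L-2\tau^2L^2+\mathcal{O}(\tau^3).
\end{align}
The second term adds $4\tau^2$ to the amplitude. This expansion requires $\tau L\ll1$, however. At larger distances the extra term is only a logarithmic prefactor, and the asymptotic amplitude is continuous at $q=1$.

\subsection{Thirring and chiral models}

At finite $n$, and for traceless $\varphi$, Eq.~(\ref{F1quad}) describes a running of $K$. At one loop in $A$,
\begin{align}\label{Kutasov}
\frac{\dif K}{\dif\ell}=-\frac n4(1-K^2)^2,\qquad\text{i.e.,}\qquad\frac{\dif\lambda}{\dif\ell}=\frac{2n\lambda^2}{(1+\lambda)^2}.
\end{align}
This is the leading large-level beta function of Refs.~\cite{Kutasov89,Itsios14,Appadu15}, evaluated at level one. Appendix \ref{app:color} shows that the corrections to it are $\mathcal{O}(n^2)$.

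The limit $u\to\infty$ gives a check at the other end of the line. There $W$ forces $B$ to be a pure gauge, $B_\mu=-iU^{-1}\partial_\mu U$, and one obtains the principal chiral model with action $\frac{K}{2\pi}\int\dif^2x\,\tr\partial_\mu U^\dagger\partial_\mu U$. For $SU(2)$ this is the $O(4)$ sigma model with stiffness $\rho_s=2K/\pi$. Equation (\ref{Kutasov}) then gives $\dif\rho_s/\dif\ell=-1/\pi$, which is the known one-loop flow \cite{Polyakov75}.

\subsection{The $gl(N|N)$ prediction}

Reference \cite{GLL00} gives the flow of the off-diagonal coupling, in our variables, as $u^2/[2(1+u)^2]=\tau^2/2$. Taking this function for $\beta_\sigma$ in (\ref{Abeta}) yields the amplitude $2\tau^2(1-\tau)^2$ of Ref.~\cite{LS07}. Our result is instead
\begin{align}\label{betasigma}
\beta_\sigma(g^*)=\frac{\mathcal{A}}{4K^2}=\frac{\tau^2}{2}\,\frac{1}{(1-\lambda)^2}.
\end{align}

The extra factor is a Jacobian. The parameter $\lambda$ is the coupling between the chiral currents when the contact term of $W$ is absorbed into the mass term of $A$, as in (\ref{quadform}). It is related nonlinearly to the bosonic stiffness, by $1/K=(1+\lambda)/(1-\lambda)$. With off-diagonal disorder both quantities become replica matrices, $\delta_{\alpha\beta}/K-2\sigma$ and $\lambda\delta_{\alpha\beta}-\lambda_A$. At $n=0$ a function $f$ of the second matrix equals $f(\lambda)\delta_{\alpha\beta}-f'(\lambda)\lambda_A$. Hence
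\begin{align}
\sigma=\frac{\lambda_A}{(1-\lambda)^2},\qquad\frac{\dif\lambda_A}{\dif\ell}=\frac{\tau^2}{2}.
\end{align}
The function found in Ref.~\cite{GLL00} is thus exactly the flow of the current-current coupling $\lambda_A$. This coupling equals the coefficient $\sigma$ of the bosonic gradient term only at lowest order. Identifying the two accounts for the whole difference between the amplitudes, at every order in $\tau$.

\subsection{Numerical results}

For $\tau\le1/2$, where the two-loop formula agrees with the dimer simulations of Ref.~\cite{Perret12}, Eq.~(\ref{Aresult}) exceeds it by at most $1/32$. Unlike that formula and the prediction of Ref.~\cite{LS07}, it increases monotonically as the temperature is lowered. Its continuation to $T=0$ is $\mathcal{A}=1/2$. Ground-state calculations have given $0.57$ \cite{Rieger97}, $0.51$ \cite{Zeng96}, and $0.39$ \cite{Schwarz09}, as converted to the present normalization in Refs.~\cite{LS07,Perret12}. The last value is the most recent of the three, and the dimer data of Ref.~\cite{Perret12} extrapolate to it. We cannot decide whether its difference from $1/2$ is a finite-size effect or signals that (\ref{Aresult}) fails at low temperature.

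\section{Conclusions}\label{sec:conclusions}

We have computed the universal large-distance statistics of $\theta(r)-\theta(0)$ in the super-rough phase to all orders in $\tau$. The amplitude of the variance is the polynomial (\ref{main}). The characteristic function is given by (\ref{Cresult}), (\ref{eta}), and (\ref{Cone}), and the coefficients of the higher cumulants are the polynomials (\ref{cumulants}). These formulas contain the results of Refs.~\cite{RLW12,LRW13} for the same quantities as their first terms, and they explain the disagreement with the amplitude inferred from Ref.~\cite{GLL00}.

Some questions remain open. We have not shown that the fixed line continued from $T_c$ remains stable down to $T=0$. Higher harmonics of the disorder may become relevant at low temperature \cite{LS07}, and the formulas would then change below that point. The fourth cumulant (\ref{fourth}) has a universal coefficient of a single logarithm, and a measurement of it would test this independently of $\mathcal{A}$. The argument of appendix \ref{app:color} also does not cover the sample-to-sample variance of the susceptibility, which requires four external legs on two replicas, or the correction-to-scaling exponent, which requires breaking the $U(n)$ symmetry.

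\appendix

\section{Replica factors}\label{app:color}

Consider a connected graph with $N_v\ge1$ cubic vertices $\tr X[X',X'']$, $N_i$ internal lines, $N_e\ge1$ external legs, and $N_l$ loops. From $3N_v=2N_i+N_e$ and $N_l=N_i-N_v+1$ we get
\begin{align}\label{count}
N_v=N_e+2(N_l-1).
\end{align}
The external legs carry diagonal matrices. An internal line carries $\sum_sT_s\otimes T^s$, where $T_s$ and $T^s$ are bases of the $n\times n$ matrices that are dual with respect to the trace. The lines are eliminated one at a time with the rules
\begin{align}\label{fierz}
\sum_s\tr(XT_s)\tr(T^sX')=\tr(XX'),\qquad\sum_s\tr(T_sXT^sX')=\tr X\,\tr X' .
\end{align}
The replica factor becomes a polynomial in $\tr1=n$ and in traces of products of the external matrices. Its coefficients are integers that depend only on the graph.

The rules (\ref{fierz}) also hold for supermatrices, with $\tr$ replaced by the supertrace $\str$ and with the usual grading signs. The same graph evaluated for $gl(1|1)$ therefore gives the same polynomial, with $\str1=0$ in place of $n$. Graph evaluations for this algebra are studied in Ref.~\cite{FKV97}. We need only the following elementary count, of the type used in Ref.~\cite{Nappi93}.

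Write a $(1|1)$ supermatrix as
\begin{align}
X=x_0\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{x_1}{2}\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\begin{pmatrix}0&\omega\\\bar\omega&0\end{pmatrix},
\end{align}
where $\omega$ and $\bar\omega$ anticommute. Then $\str X^2=2x_0x_1+2\omega\bar\omega$, so an internal line can join $x_1$ only to $x_0$. The vertex $\str X[X',X'']$ does not contain $x_0$, because the identity commutes with everything. Each of its terms contains exactly one $x_1$, one $\omega$, and one $\bar\omega$. The component $x_1$ at a vertex can therefore never be attached to an internal line, and must come from an external leg. A nonzero graph thus has $N_v\le N_e$. By (\ref{count}), every graph with $N_l\ge2$ vanishes for $gl(1|1)$.

We now return to replicas. In case (i) every external leg carries the projector on replica $1$, and every nonempty trace equals one. The same is true for the supertraces when the legs carry $\diag(1,0)$. The replica factor at $n=0$ therefore equals the $gl(1|1)$ value, which is zero for $N_l\ge2$.

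In case (ii) the legs carry two diagonal matrices $X$ and $X'$, and the replica factor has the form $P(n)\tr(XX')+Q(n)\tr X\tr X'$ with polynomials $P$ and $Q$. Let $N_l\ge2$. The $gl(1|1)$ value for $X=\diag(1,0)$ and $X'=\diag(0,1)$ is $-Q(0)$, so $Q(0)=0$. The value for $X=X'=\diag(1,0)$ is $P(0)+Q(0)$, so $P(0)=0$ as well. This proves (\ref{exact}).

Finally, such a graph vanishes when one leg carries the identity, because that leg enters a commutator. Hence $P(n)=-nQ(n)$, and $P(n)=\mathcal{O}(n^2)$ for $N_l\ge2$, as stated after (\ref{Kutasov}).

\section{Fluctuation determinant}\label{app:hessian}

At the saddle point, $B_\pm=\mp i\partial_\pm\chi$ with diagonal $\chi$, and (\ref{anomaly}) gives $J_\mp=\mp i\partial_\mp\chi$. Let $b_\mu$ be the fluctuation of $A_\mu$, and first set $R=1$. By (\ref{dW}) the action at second order in $b$ is
\begin{align}\label{quadform}
\mathcal{S}^{(2)}=\frac{1}{8\pi}\int\dif^2x\,\tr\left[\frac2\lambda\,b_+b_--b_+\,\delta J_--b_-\,\delta J_+\right],\qquad\frac1\lambda=1+\frac2u .
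\end{align}
The $1$ in $1/\lambda$ is the contact term of $W$, and $2/u$ is the mass term of $A$.

Linearizing (\ref{anomaly}) and taking the $(\alpha\beta)$ matrix element gives, with $\chi_{\alpha\beta}=\chi_\alpha-\chi_\beta$,
\begin{align}
(\partial_\pm\pm\partial_\pm\chi_{\alpha\beta})\,\delta J_\mp^{\alpha\beta}=(\partial_\mp\pm\partial_\mp\chi_{\alpha\beta})\,b_\pm^{\alpha\beta}.
\end{align}
Both sides are conjugates of free derivatives by $\rme^{\pm\chi_{\alpha\beta}}$. The solutions are
\begin{align}
\delta J_-^{\alpha\beta}=Y_{\alpha\beta}\,b_+^{\alpha\beta},\qquad\delta J_+^{\alpha\beta}=Y_{\alpha\beta}^\dagger\,b_-^{\alpha\beta},
\end{align}
with $Y_{\alpha\beta}$ defined in (\ref{F1}). Different pairs of replicas decouple, and the diagonal components of $b$ do not feel the background.

Hermiticity of $b_\mu$ means that $b_\pm^{\beta\alpha}=(b_\mp^{\alpha\beta})^*$. Each pair $\alpha<\beta$ thus carries two independent complex fields $b_\pm\equiv b_\pm^{\alpha\beta}$. Since the kernel of $S$ is symmetric, $Y_{\beta\alpha}$ is the transpose of $Y_{\alpha\beta}$, and the two orderings of the pair contribute equally. The action of the pair is
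\begin{align}
\frac{1}{4\pi\lambda}\int\dif^2x\;\begin{pmatrix}b_+^*&b_-^*\end{pmatrix}\begin{pmatrix}1&-\lambda Y^\dagger\\-\lambda Y&1\end{pmatrix}\begin{pmatrix}b_+\\b_-\end{pmatrix}.
\end{align}
The Gaussian integral is proportional to $1/\det(1-\lambda^2Y^\dagger Y)$. Dividing by its value at $\chi=0$, where $Y^\dagger Y=1$, gives (\ref{F1}).

With the cutoff, $\lambda$ is replaced by the operator $\Lambda=(1+2R/u)^{-1}$. Each pair then contributes $\Tr\ln(1-\Lambda Y^\dagger\Lambda Y)+2\Tr\ln(1+uR^{-1}/2)$, minus the same expression at $V=0$. The second trace is a local gauge-invariant functional of $V$, starting with $a^2\int\dif^2x\,(\nabla^2\varphi)^2$. In the first, $\Lambda\simeq\lambda$ for $p\ll1/a$, and $\Lambda$ decays rapidly for $p\gg1/a$. The dependence of $\Lambda$ on $V$ matters only at $p\sim1/a$, where each factor of $V$ comes with a factor $a$. It therefore obeys the power counting given after (\ref{lambda}).

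\section{Determinants on the cylinder}\label{app:cylinder}

In the sector $\rme^{im\vartheta}$ we have $\partial_\pm=\partial_t\mp m$. For $m=0$ this gives $S=Y=1$. For $m\neq0$,
\begin{align}
Y=D_2D_1^{-1},\qquad D_1=\partial_t+\chi'-m,\qquad D_2=\partial_t+\chi'+m,
\end{align}
where a prime denotes $\partial_t$ and $\chi=K\varphi_1$. Define
\begin{align}
H_m=D_1^\dagger D_1=-\partial_t^2-K\varphi_1''+(m-K\varphi_1')^2 .
\end{align}
Then $D_2^\dagger D_2=H_m+4Km\varphi_1'$. Using $4\lambda^2K/(1-\lambda^2)=\tau^2$, we obtain
\begin{align}
\frac{1-\lambda^2Y^\dagger Y}{1-\lambda^2}=1-\tau^2m\,(D_1^\dagger)^{-1}\varphi_1'\,D_1^{-1},\qquad d_m=\frac{\det(H_m-\tau^2m\varphi_1')}{\det H_m}.
\end{align}

Both operators in this ratio have the form $-\partial_t^2+U(t)$. The potential equals $m^2$ for $|t|>L$ and a constant $\Omega^2$ for $|t|<L$. It also contains the terms $-s\,\delta(t+L)+s\,\delta(t-L)$, with $s=Kq$. For the denominator $\Omega=|m-s|$. For the numerator
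\begin{align}
\Omega^2=(m-Kq)^2-\tau^2mq=(m-q)(m-K^2q)=\Omega_m^2 .
\end{align}

We use the Gelfand-Yaglom theorem \cite{GY60}, which was applied to the Bragg glass near four dimensions in Ref.~\cite{Fedorenko14}. Let $f$ solve $f''=Uf$ with $f=\rme^{|m|(t+L)}$ for $t<-L$. The theorem states that the ratio of two such determinants equals the ratio of the coefficients of $\rme^{|m|(t-L)}$ in $f$ for $t>L$.

The derivative of $f$ jumps by $-sf$ at $t=-L$. For $|t|<L$ we therefore have
\begin{align}
f=\cosh\Omega(t+L)+\frac{|m|-s}{\Omega}\sinh\Omega(t+L).
\end{align}
At $t=L$ the derivative jumps by $+sf$, and the required coefficient is
\begin{align}\label{jost}
\frac{(|m|+s)f(L)+f'(L^-)}{2|m|}=\cosh(2L\Omega)+\frac{\Omega^2+m^2-s^2}{2|m|}\,\frac{\sinh(2L\Omega)}{\Omega}.
\end{align}
For the denominator, $|s|<1$ implies $\Omega^2+m^2-s^2=2m(m-s)=2|m|\Omega$, and (\ref{jost}) equals $\rme^{2L|m-s|}$. For the numerator, $|q|\le1$ implies $\Omega_m^2+m^2-s^2=m[(m-q)+(m-K^2q)]=2|m|\bar\Omega_m$. The ratio of the two coefficients is (\ref{dm}).

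\end{document}
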